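\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\Dn}{D^n_{RW}}
\newcommand{\DB}{D_{BR}}
\newcommand{\up}[1]{\lceil #1\rceil_n}

\title{A Short Proof of Convergence to the Brownian Web Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Brownian web distance counts how often a particle must change paths to travel between two points of the Brownian web. Belair showed that it is the scaling limit of a broad class of first passage percolation models built on coalescing random walks that may cross. We give a short proof of this theorem. Instead of identifying the boundary of a ball as a reflected Brownian motion, we compare two copies of one discrete process, the first with microscopic and the second with macroscopic jumps. The method also proves Belair's conjecture that every finite jump set containing a nonzero vector gives the same limit.
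\end{abstract}

\section{Introduction}

\subsection{Background}
Coalescing Brownian motions started from all points of the plane form the Brownian web $\W$, which goes back to Arratia \cite{A} and T\'oth and Werner \cite{TW}. It is the scaling limit of coalescing simple random walks \cite{FINR}, and also of walks that can cross before they coalesce \cite{NRS}.

At exceptional points of a path of $\W$, a second path branches off. Vet\H{o} and Vir\'ag \cite{VV} defined the Brownian web distance $\DB(u,v)$ as the least number of changes of path needed to go from $u$ to $v$. In the discrete analogue, a particle follows the random walks for free and pays one unit for each jump by a vector in a fixed finite set $\K\subset\Z^2$. We write $\V^n$ for the diffusively rescaled walks and $\Dn$ for the rescaled distance.

\subsection{Our contributions}
We give a short proof of the main theorem of Belair \cite{B}. Its condition on the jump set is
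\begin{equation}\label{K}
\K\subset\Z\times\Z_{\ge0},\qquad (a,0),\,(-a',0)\in\K\ \text{ for some } a,a'\ge1. \tag{K}
\end{equation}

\begin{theorem}[Belair]\label{intro}
Suppose that the increment $\zeta$ of the walks satisfies $\E\zeta=0$ and $\E|\zeta|^5<\infty$, that the walk is aperiodic on $\Z$ in the sense of \cite{NRS}, and that \eqref{K} holds. Then the $\V^n$ and $\W$ can be coupled so that, almost surely, $\Dn\to\DB$ in the epigraph sense.
\end{theorem}

The difficulty is one of scale. A change of path in $\W$ only shows that two walks come within $o(\sqrt n)$ sites of each other, whereas a jump has bounded length.

We bridge the two scales with an \emph{escort}. This is a particle that starts $h$ sites to the right of a given walk, moves along the walks, and is put back at distance $h$ whenever the gap falls to $h/2$ or less. For $h=a$, its position can be reached with a single jump. For $h$ of order $\sqrt n$, no path that branches off the given walk can overtake it, because the paths of $\W$ do not cross. A simple coupling shows that the first escort is stochastically at least the second minus $h$. Hence one microscopic jump asymptotically reaches as far as one change of path in $\W$.

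\subsection{Additional remarks}
As in \cite{B}, the assumptions on $\zeta$ serve to obtain $\V^n\overset{d}{\to}\W$ from \cite{NRS}. Beyond this convergence, our proof uses only Skorokhod's representation theorem and the standard properties of $\W$ listed in Section \ref{prelim}. It does not use Donsker's theorem or a reflection map, and it computes no distribution.

Section \ref{ext}, which is not needed for Theorem \ref{intro}, gives two further applications. We recover the convergence of journeys proved in \cite{B}. We also show that \eqref{K} can be weakened to $\K\not\subset\{(0,0)\}$, as conjectured in \cite[Section 1.3]{B}.

\subsection{Related work}
For simple random walks, convergence of the distance was proved in \cite{VV} using the dual web. Ransford, Vet\H{o} and Vir\'ag \cite{RVV} treat point-to-half-line and dynamical versions, also for simple walks. Paths branching off a path of $\W$ were studied earlier in \cite{NRSc}.

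For crossing walks, the only earlier proof we know is that of \cite{B}. It identifies the right boundary of a $\DB$-ball of radius one as a reflected Brownian motion, by appeal to an argument of \cite{VV}. It then bounds the discrete boundary by a reflected random walk and proves an invariance principle for that walk. Our Lemmas \ref{compare} and \ref{barrier} replace this whole analysis.

We keep three ideas from \cite{B}, and prove what we need of each:
\begin{itemize}
\item the compactness argument for the lower bound (Lemma \ref{lower});
\item combining an almost sure upper bound with a lower bound in law (Theorem \ref{onejump});
\item approximating geodesics by rational itineraries (Section \ref{geod}).
\end{itemize}
Restarting a process a small distance from a barrier is a classical way to approximate reflection, and driving two processes with the same increments is a standard coupling. What is new here is their use to compare the two jump scales inside the discrete web.

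\section{Definitions and preliminaries}

\subsection{Basic definitions}
Let $\zeta$ be centered and integer valued, with variance $c\in(0,\infty)$, and let $\zeta(i,j)$, $(i,j)\in\Z^2$, be independent copies. The \emph{arrow} at the site $(i,j)$, in \emph{row} $j$, points to $(i+\zeta(i,j),j+1)$. A \emph{walk} follows the arrows from some site and is linearly interpolated. Divide space by $\sqrt{cn}$ and time by $n$, and let $\V^n$ be the closure of the set of rescaled walks. We write $\up t=\lceil nt\rceil/n$.

Both $\V^n$ and $\W$ take values in the Polish space $\mathcal H$ of compact subsets of the path space $\Pi$ of \cite{FINR}, with the Hausdorff metric. A path $\pi\in\Pi$ has a starting time $\sigma_\pi$ and takes values in $[-\infty,\infty]$. Writing $\pi(t)$ presupposes $t\ge\sigma_\pi$. If $\pi^n\to\pi$ in $\Pi$, then $\sigma_{\pi^n}\to\sigma_\pi$, and $\pi^n(t^n)\to\pi(t)$ whenever $t^n\to t\in\R$.

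A path $\pi$ with $\pi(t)=x$ \emph{leaves} the point $(x,t)$. If also $\sigma_\pi<t$, it \emph{enters} that point. When counting the paths that leave $(x,t)$, we identify those that agree on $[t,\infty)$.

Functions $f^n$ on $\R^4$ converge to $f$ \emph{in the epigraph sense} if, for every $z\in\R^4$:
\begin{itemize}
\item[(E1)] $\liminf f^n(z^n)\ge f(z)$ for every sequence $z^n\to z$;
\item[(E2)] $\limsup f^n(z^n)\le f(z)$ for some sequence $z^n\to z$.
\end{itemize}
These are the two conditions verified in \cite{B}. They imply convergence of the epigraphs in the Hausdorff-type metric $d_\star$ used there; see \cite[Section 4]{VV}.

\subsection{Percolation models}
Fix a finite set $\K\subset\Z^2$. A \emph{route} is a finite sequence of sites in which each step either follows an arrow or is a \emph{jump} by a vector of $\K$. After rescaling, $\Dn(u,v)$ is the least number of jumps in a route from $u$ to $v$. It is infinite if there is no route, in particular if $u$ or $v$ is not a site. Concatenating routes gives the triangle inequality.

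The distance $\DB((x,s),(y,t))$ is the least $k$ for which there are times $s=\tau_0\le\dots\le\tau_{k+1}=t$ and paths $\pi_0,\dots,\pi_k\in\W$ with
\begin{equation}\label{chain}
\pi_0(s)=x,\qquad \pi_{i-1}(\tau_i)=\pi_i(\tau_i)\quad(1\le i\le k),\qquad \pi_k(t)=y.
\end{equation}
It is infinite if there is no such $k$. A solution with minimal $k$ is a \emph{geodesic}. If $s<t$, the times of a geodesic are strictly increasing, since a path used for zero time can be deleted. So $\DB$ is the distance used in \cite{B}, called the lower semicontinuous version in \cite{VV}.

\subsection{Boundary maps and itineraries}
For $s\le t$ and $x\in\R$, let $b^+_{s,t}(x)$ and $b^-_{s,t}(x)$ be the maximum and minimum of
\[
\{y:\DB((x,s),(y,t))\le1\}.
\]
By compactness, the solvability of \eqref{chain} with $k=1$ is a closed condition on $(\W,x,y)\in\mathcal H\times\R\times[-\infty,\infty]$, and by (W1) below it forces $y$ to be finite. So the extrema exist and are Borel functions of $(\W,x)$. If $s<t$, the last path of a geodesic enters $(b^\pm_{s,t}(x),t)$.

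An \emph{itinerary} $\Xi$ of length $k\ge0$ consists of a point $p\in\Q^2$, rational times $r_1<\dots<r_{k+1}$ later than that of $p$, and signs $\eta_1,\dots,\eta_k$. With $\gamma_p$ the path of $\W$ started at $p$, put
\[
x_1=\gamma_p(r_1),\qquad x_{i+1}=b^{\eta_i}_{r_i,r_{i+1}}(x_i)\quad(1\le i\le k).
\]
We call $p$ the \emph{start} of $\Xi$ and $v_\Xi=(x_{k+1},r_{k+1})$ its \emph{destination}.

\subsection{Preliminaries}\label{prelim}
Almost surely, the Brownian web has the following properties.
\begin{itemize}
\item[(W1)] Exactly one path $\gamma_p$ starts at each $p\in\Q^2$, and these paths are dense in $\W$. Every path of $\W$ is real valued or identically $\pm\infty$, and its restriction to a later starting time belongs to $\W$.
\item[(W2)] If $\pi_j\to\pi$ in $\W$, $\pi$ is real valued and $t>\sigma_\pi$, then $\pi_j=\pi$ on $[t,\infty)$ for all large $j$.
\item[(W3)] Paths that enter the same point agree from then on. In particular, $\pi(r)<\pi'(r)$ implies $\pi\le\pi'$ on $[r,\infty)$.
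\item[(W4)] If a path enters $(x,t)\in\R^2$, then at most two paths leave $(x,t)$. If moreover $t\in\Q$, then only one does.
\end{itemize}
For (W1) and (W3) see \cite{FINR}, \cite[Section 2]{SSS} and \cite[Section 1.2]{VV}. Property (W2) is \cite[Corollary 2.8]{SSS}. Property (W4) is part of the classification of special points \cite[Proposition 2.4]{TW}, in the form stated in \cite[Theorem 1.6]{SSS09}.

\section{Main results}

\subsection{Statement of main results}
From now on we assume that $\V^n\overset{d}{\to}\W$ in $\mathcal H$. By \cite{NRS}, this holds under the hypotheses of Theorem \ref{intro}. That theorem is therefore a special case of the following one, which is \cite[Theorem 3.2]{B}.

\begin{theorem}\label{main}
Under \eqref{K}, there is a coupling in which, almost surely, $\V^n\to\W$ in $\mathcal H$ and $\Dn\to\DB$ in the epigraph sense.
\end{theorem}

The next result contains \cite[Theorems 3.1 and 3.3]{B}. Journeys are defined in Section \ref{journeys}.

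\begin{theorem}\label{jthm}
Under \eqref{K}, the coupling can be chosen so that, in addition, the discrete journey of every itinerary converges in $\Pi$ to its Brownian journey.
\end{theorem}

\begin{theorem}\label{general}
The conclusion of Theorem \ref{main} holds for every finite $\K\subset\Z^2$ that contains a nonzero vector.
\end{theorem}

\subsection{Outline of the proof}
Section \ref{sec4} proves (E1). Section \ref{sec5} uses escorts to show that one discrete jump realizes the maps $b^\pm$. Section \ref{sec6} writes geodesics as compositions of these maps, which gives (E2) and Theorem \ref{main}. Section \ref{ext} proves the other two theorems.

\section{A lower bound on $\Dn$}\label{sec4}
By Skorokhod's representation theorem, we may assume that $\V^n\to\W$ almost surely. The arrows of the $n$th system can be read from $\V^n$, so for each $n$ they are still i.i.d. We work on the event where this convergence and (W1)--(W4) hold. Since $\W$ is compact, we have:
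\begin{itemize}
\item[(C)] Any sequence $\pi^n\in\V^n$, with $n$ running through an infinite set, has a subsequence converging to a path of $\W$. In particular, if sites $z^n$ converge to a point $z$ that only one path leaves, then the walk from $z^n$ converges to the path started at $z$.
\end{itemize}

\begin{lemma}\label{lower}
Suppose that along a subsequence $u^n\to u\in\R^2$, $v^n\to v\in[-\infty,\infty]\times\R$ and $\Dn(u^n,v^n)\le k$. Then $v\in\R^2$ and $\DB(u,v)\le k$. In particular, \textup{(E1)} holds.
\end{lemma}

\begin{proof}
Pass to a subsequence along which there are routes from $u^n$ to $v^n$ with the same number $j\le k$ of jumps. Let $\pi_0^n$ be the walk from $u^n$, and $\pi^n_i$ the walk from the landing site of the $i$th jump. By (C), we may assume that $\pi_i^n\to\pi_i\in\W$ for each $i$. The rescaled jumps tend to zero in both coordinates. So the times $\tau_i=\sigma_{\pi_i}$ are nondecreasing and lie between the times of $u$ and $v$, and the limit paths satisfy \eqref{chain}. As $u\in\R^2$, (W1) shows successively that $\pi_0,\dots,\pi_j$ are real valued.
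\end{proof}

\section{Convergence of escorts}\label{sec5}

\subsection{Definition of escorts}
We first work without rescaling and count rows from the starting time. Let $Y_0$ be an integer determined by the arrows in negative rows, and let $Y$ be the walk from $(Y_0,0)$. Its \emph{escort with offset} $h\in\{1,2,\dots\}$ is defined by $Z^h_0=Y_0+h$ and
\[
Z^h_{m+1}=
\begin{cases}
Z^h_m+\zeta(Z^h_m,m) & \text{if this exceeds } Y_{m+1}+h/2,\\
Y_{m+1}+h & \text{otherwise.}
\end{cases}
\]
In the second case the escort is \emph{reset} at time $m+1$, which puts it at least $h/2$ to the right of where its arrow points. We also count time $0$ as a reset. At all times, $Z^h_m>Y_m+h/2$.

If $(h,0)\in\K$, then $(Z^h_m,m)$ can be reached from $(Y_0,0)$ with one jump: follow $Y$ until the last reset, jump, and follow the arrows.

\subsection{Properties of escorts}
\begin{lemma}\label{compare}
For all $a,h\ge1$ and $m\ge0$, the variable $Z^a_m$ stochastically dominates $Z^h_m-h$.
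\end{lemma}

\begin{proof}
The sites $Y_i$ and $Z^h_i$ are distinct and are determined by the rows before $i$. Hence the increments $\zeta(Y_i,i)$ and $\zeta(Z^h_i,i)$, $i\ge0$, are independent copies of $\zeta$, independent of $Y_0$. The law of $(Y,Z^h)$ is therefore unchanged if we replace them by any such array $\xi_i,\xi_i'$.

Use the same array for both offsets, and let $j\le m$ be the last reset of $Z^h$. Since resets only move $Z^a$ to the right,
\[
Z^h_m-h=Y_j+\sum_{j\le i<m}\xi'_i\le Z^a_j+\sum_{j\le i<m}\xi'_i\le Z^a_m.\qedhere
\]
\end{proof}

\begin{lemma}\label{barrier}
Let $s<t$ be rational and $\delta>0$. Suppose that sites $(x^n,\up s)$ converge to a point $(x,s)$ that a path of $\W$ enters. Let $Y^n$ be the rescaled walk from $(x^n,\up s)$, and $U^n$ its rescaled escort with offset $h=\lceil4\delta\sqrt{cn}\rceil$. Then
\[
\liminf_{n\to\infty}U^n(\up t)\ge b^+_{s,t}(x)-\delta.
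\]
\end{lemma}

\begin{proof}
By (W4), a single path $\gamma$ leaves $(x,s)$, and $Y^n\to\gamma$ by (C). There are thus $\pi\in\W$ and $\tau\in[s,t]$ with $\pi(\tau)=\gamma(\tau)$ and $\pi(t)=b^+_{s,t}(x)$. For all large $n$:
\begin{itemize}
\item[($*$)] No walk of $\V^n$ is $\ge\pi+\delta$ at some time in $[\tau,t+1]$ and $\le\pi-\delta$ at a later time in this interval.
\end{itemize}
Indeed, otherwise (C) would give a path of $\W$ that crosses $\pi$, contrary to (W1) and (W3).

At time $\up\tau$ we have $U^n>Y^n+2\delta\ge\pi+\delta$ for large $n$. By ($*$), the walk that the escort follows from there stays to the right of $\pi-\delta$. A reset puts the escort at least $2\delta$ to the right of this walk, hence to the right of $\pi+\delta$, and ($*$) applies to the new walk. By induction over the resets, $U^n(\up t)>\pi(\up t)-\delta$.
\end{proof}

\subsection{Realizing the boundary maps with one jump}
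For rational $s$, say that random variables $x^n$ \emph{track} a real random variable $x$ at time $s$ if:
\begin{itemize}
\item $(x^n,\up s)$ is a site determined by the arrows of $\V^n$ in the rows before time $\up s$;
\item $x^n\to x$ in probability;
\item almost surely, a path of $\W$ enters $(x,s)$.
\end{itemize}

\begin{theorem}\label{onejump}
Assume \eqref{K}. Let $s<t$ be rational, and let $x^n$ track $x$ at time $s$. For each sign, there are $y^n$ that track $b^\pm_{s,t}(x)$ at time $t$ and satisfy
\[
\Dn\big((x^n,\up s),(y^n,\up t)\big)\le1.
\]
\end{theorem}

\begin{proof}
We treat $b=b^+_{s,t}(x)$; the other sign is the mirror image, with $a'$ in place of $a$. Take the escort with offset $a$ of the walk from $(x^n,\up s)$, and let $y^n$ be its rescaled position at time $\up t$. It is determined by earlier rows and is reached with one jump, and a path of $\W$ enters $(b,t)$. It remains to prove that $y^n\to b$ in probability. By the subsequence criterion, we may assume that $x^n\to x$ almost surely.

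Put $\Delta_n=\tanh y^n-\tanh b$. Lemma \ref{lower} gives $\limsup y^n\le b$ almost surely, so $\E\Delta_n^+\to0$ by bounded convergence.

For the other direction, take $U^n$ as in Lemma \ref{barrier}. Its rescaled offset is at most $5\delta$ for large $n$. Lemma \ref{compare}, followed by Fatou's lemma and Lemma \ref{barrier}, gives
\begin{equation}\label{mean}
\liminf_{n\to\infty}\E\tanh y^n\ \ge\ \liminf_{n\to\infty}\E\tanh\big(U^n(\up t)-5\delta\big)\ \ge\ \E\tanh(b-6\delta).
\end{equation}
Letting $\delta\downarrow0$ yields $\liminf\E\Delta_n\ge0$. Hence $\E|\Delta_n|=2\E\Delta_n^+-\E\Delta_n\to0$.
\end{proof}

\section{Epigraph convergence}\label{sec6}

\subsection{Approximating geodesics with itineraries}\label{geod}
The next two lemmas follow the idea of \cite[Theorem 6.1]{B}.

\begin{lemma}\label{switch}
Suppose that $\gamma\in\W$ enters and $\gamma'\in\W$ leaves the point $(x,\tau)\in\R^2$, and that $\gamma'(t)>\gamma(t)$ for some $t>\tau$. Then $b^+_{r,t}(\gamma(r))=\gamma'(t)$ for all rational $r<\tau$ close enough to $\tau$. If instead $\gamma'(t)<\gamma(t)$, the same holds with $b^-$.
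\end{lemma}

\begin{proof}
Clearly $b^+_{r,t}(\gamma(r))\ge\gamma'(t)$. Suppose the inequality is strict along rationals $r_j\uparrow\tau$ in $(\sigma_\gamma,\tau)$. By (W4), only $\gamma$ leaves $(\gamma(r_j),r_j)$. So there are $\pi_j\in\W$ and $\tau_j\in[r_j,t]$ with $\pi_j(\tau_j)=\gamma(\tau_j)$ and $\pi_j(t)>\gamma'(t)$.

By (W3), $\gamma<\gamma'$ on $(\tau,t]$, so $\tau_j>\tau$ would force $\pi_j(t)\le\gamma'(t)$. Hence $r_j\le\tau_j\le\tau$, and a subsequence of the $\pi_j$ converges to a path $\pi\in\W$ that leaves $(x,\tau)$. By (W2), $\pi(t)>\gamma'(t)>\gamma(t)$. Thus three paths leave $(x,\tau)$, contrary to (W4).
\end{proof}

\begin{lemma}\label{dense}
If $u\ne v$ and $\DB(u,v)=k<\infty$, there are itineraries of length $k$ whose start and destination are arbitrarily close to $u$ and $v$.
\end{lemma}

\begin{proof}
Take a geodesic \eqref{chain} with $\pi_0$ started at $u$. Choose a rational $r_{k+1}\in(\tau_k,\tau_{k+1})$ so that $(\pi_k(r_{k+1}),r_{k+1})$ is close to $v$.

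For $i=k,\dots,1$, suppose that $r_{i+1}\in(\tau_i,\tau_{i+1})$ has been chosen. Then $\pi_i(r_{i+1})\ne\pi_{i-1}(r_{i+1})$, since otherwise (W3) would let us delete $\pi_i$ from the geodesic. Lemma \ref{switch} gives a rational $r_i\in(\tau_{i-1},\tau_i)$ and a sign $\eta_i$ with
\[
b^{\eta_i}_{r_i,r_{i+1}}\big(\pi_{i-1}(r_i)\big)=\pi_i(r_{i+1}).
\]
Finally, (W1) and (W2) give $p\in\Q^2$ arbitrarily close to $u$ with $\gamma_p(r_1)=\pi_0(r_1)$. The resulting itinerary has destination $(\pi_k(r_{k+1}),r_{k+1})$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{final}
Let $\Xi$ be an itinerary of length $k$, and round both coordinates of its start $p$ up to get a site $p^n$. By (C), the positions at time $\up{r_1}$ of the walks from $p^n$ track $\gamma_p(r_1)$. Applying Theorem \ref{onejump} $k$ times gives sites $v^n_\Xi$ with
\[
\Dn(p^n,v^n_\Xi)\le k,\qquad v_\Xi^n\to v_\Xi\ \text{ in probability}.
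\]
There are countably many itineraries, so $(\V^n,(v^n_\Xi)_\Xi)\to(\W,(v_\Xi)_\Xi)$ in probability in a Polish product space. By Skorokhod's theorem, we can recouple so that this convergence is almost sure. The points $v_\Xi^n$ and $v_\Xi$ keep their meaning, since they are Borel functions of $\V^n$ and $\W$ respectively.

In this coupling, Lemma \ref{lower} gives (E1). For (E2), let $\DB(u,v)=k<\infty$. We must show that the Euclidean distance from $(u,v)$ to the set $\{\Dn\le k\}$ tends to zero. This is trivial if $u=v$. Otherwise it follows from Lemma \ref{dense}, because for every itinerary of length $k$ the points $(p^n,v_\Xi^n)$ lie in these sets and converge to $(p,v_\Xi)$. \qed

\section{Journeys and arbitrary jump sets}\label{ext}
The proof of Theorem \ref{onejump} used only three properties of $y^n$: it is determined by earlier rows, it is reached with at most one jump, and it satisfies the first inequality in \eqref{mean}. We now make another choice of $y^n$.

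In the unscaled setting, let $R_m$ be the rightmost site of row $m$ that can be reached from $(Y_0,0)$ with at most one jump, without leaving the rows $0,\dots,m$. It has the first two properties, and
\begin{equation}\label{R}
R_m\ge Y_m,\qquad R_{m+1}\ge R_m+\zeta(R_m,m).
\end{equation}
The leftmost site is treated in the same way.

\subsection{Proof of Theorem \ref{jthm}}\label{journeys}
The \emph{Brownian journey} of an itinerary follows $\gamma_p$ until time $r_1$, and then $t\mapsto b^{\eta_i}_{r_i,t}(x_i)$ on $[r_i,r_{i+1}]$. Its last piece is continued for all time. The \emph{discrete journey} is built in the same way from the walk started at $p^n$ and the times $\up{r_i}$. At each lattice time after its start, the piece with sign $\eta_i$ is at the rightmost or leftmost site within $\Dn$-distance one of its starting point, and it is linearly interpolated.

Under \eqref{K}, the restriction on rows in the definition of $R_m$ is automatic, and $R_m\ge Z^a_m$. So we may use $R$ to define $y^n$ in Theorem \ref{onejump} and in Section \ref{final}. In the resulting coupling, the initial walks converge by (C). Consider a later piece, say $B(t)=b^+_{s,t}(x)$, and its discrete counterpart $B^n$. Since the last time of an itinerary is arbitrary, $B^n(\up r)\to B(r)$ for all rational $r\ge s$.

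For locally uniform convergence, it suffices to show that $B^n(t^n)\to B(t)$ for all lattice times $t^n\ge\up s$ with $t^n\to t$. Lemma \ref{lower} gives this for $t=s$, and gives $\limsup B^n(t^n)\le B(t)$ for $t>s$.

For the lower bound, let $\pi$ be the last path of a geodesic from $(x,s)$ to $(B(t),t)$. For a rational $r<t$ close to $t$, we have $\pi(r)\le B(r)$. By (W4), a single path $\gamma$ leaves $(B(r),r)$, and so (W3) gives $\gamma(t)\ge\pi(t)=B(t)$. The walk from $(B^n(\up r),\up r)$ never exceeds $B^n$ and converges to $\gamma$. Hence $\liminf B^n(t^n)\ge B(t)$. \qed

\subsection{Proof of Theorem \ref{general}}
Now let $\K$ be any finite set containing a vector $(\alpha,\beta)\ne(0,0)$. The law of $R-Y$ does not depend on $Y_0$.

\begin{lemma}\label{idle}
The expected number of $i<m$ with $R_i=Y_i$ is $o(m)$.
\end{lemma}

\begin{proof}
We first show that $\rho=\PP(R_\ell>Y_\ell)>0$ for some $\ell\ge1$. Choose a possible value $z$ of $\zeta$ with $g=\alpha-\beta z\ne0$. With positive probability, all arrows of the rows $0,\dots,|\beta|-1$ in a large finite window around $Y_0$ have displacement $z$. One jump, made at time $0$ if $\beta\ge0$ and at time $|\beta|$ otherwise, then leads from $Y$ to the parallel walk $Y+g$. So the site $Y_{|\beta|}+g$ of row $|\beta|$ is reachable.

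Until it hits zero, the gap between the walk from this site and $Y$ is a random walk with steps $\zeta-\zeta'$, where $\zeta'$ is an independent copy of $\zeta$. As $\zeta$ takes both signs, some step $d\ge2$ is possible. Some step outside $d\Z$ is also possible. Otherwise the walks from $(0,0)$ and $(1,0)$ would never meet and would be independent, although both rescale to $\gamma_{(0,0)}$. The gap can therefore leave $d\Z$ if necessary and then become positive by steps of size $d$, avoiding zero. This gives $\rho>0$.

Restarting from $(Y_i,i)$ shows that, given the rows before $i$, the event $R_{i+\ell}>Y_{i+\ell}$ has probability at least $\rho$. So, given the past, the length of each period with $R=Y$ is stochastically at most $\ell$ times a geometric variable with parameter $\rho$. By \eqref{R}, given the past, each period with $R>Y$ is stochastically at least as long as the time for which a walk with steps $\zeta-\zeta'$ started at $1$ stays positive. That time has infinite mean. By the law of large numbers, the fraction of times $i<m$ with $R_i=Y_i$ tends to zero almost surely, and hence in mean.
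\end{proof}

Put $\xi_i=\zeta(Y_i,i)$ and $\xi_i'=\zeta(R_i\vee(Y_i+1),i)$. As in Lemma \ref{compare}, these are independent copies of $\zeta$, independent of $Y_0$. So the escort $\widetilde Z$ with offset $h$ driven by them has the law of $Z^h$. The martingale
\[
M_m=\sum_{i<m}\big(\xi_i'-\zeta(R_i,i)\big)
\]
moves only when $R_i=Y_i$, and then with variance $2c$. By Lemma \ref{idle} and Doob's inequality, $\E\max_{i\le m}|M_i|=o(\sqrt m)$. If $j\le m$ is the last reset of $\widetilde Z$, then \eqref{R} gives
\[
R_m\ \ge\ Y_j+\sum_{j\le i<m}\zeta(R_i,i)\ \ge\ \widetilde Z_m-h-2\max_{i\le m}|M_i|.
\]
The law of the last term depends on neither $h$ nor $Y_0$, and its mean vanishes after rescaling. Since $\tanh$ is increasing and Lipschitz, the first inequality in \eqref{mean} holds when $y^n$ is defined by $R$. Thus Theorem \ref{onejump} holds without \eqref{K}. Sections \ref{sec4} and \ref{sec6} use \eqref{K} only through that theorem, so they apply unchanged. \qed

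\end{document}
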